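\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname*{osc}}

\title{Global asymptotics for the scalar conservation law with nonlinear viscosity: the sharp growth condition\\ and optimal decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for $\partial_tu+\partial_x(f(u)-\sigma(\partial_xu))=0$ with prescribed far field states and data of arbitrary size. For convex $f$ and $|\sigma(v)|\sim|v|^p$, global stability of the rarefaction wave was proved by Matsumura and Yoshida for $p>3/7$, and by Yoshida for $p>1/3$. We show that it holds if and only if $\sigma(-\infty)=-\infty$, hence for every $p>0$, and we find the optimal uniform decay rate for perturbations in each $L^q$. When $\sigma(\pm\infty)=\pm\infty$ we also remove the convexity of $f$ and the ordering of the far field states. In particular, viscous shock waves are globally stable.
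\end{abstract}

\section{Introduction}

This paper is concerned with the large-time behavior of solutions of
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+\partial_x\big(f(u)-\sigma(\partial_xu)\big)=0 & (t>0,\ x\in\R),\\
u(0,x)=u_0(x)\to u_\pm & (x\to\pm\infty).
\end{cases}
\end{equation}
Throughout, the convective flux $f$ is smooth and $u_0$ is Lipschitz continuous. Except in Theorem \ref{T5}, the viscous flux $\sigma$ is smooth and
\begin{equation}\label{sig}
\sigma(0)=0,\qquad \sigma'(v)>0\quad(v\in\R).
\end{equation}
The model case is $\sigma(v)=\mu(1+v^2)^{(p-1)/2}v$ with $\mu,p>0$, which describes a pseudo-plastic fluid when $p<1$. The known global results for such fluids assume that
\begin{equation}\label{pow}
|\sigma(v)|\sim|v|^p,\qquad \sigma'(v)\sim|v|^{p-1}\qquad(|v|\to\infty)
\end{equation}
with $p$ not too small. We make no such assumption. A \emph{solution on $[0,T]$} is a bounded continuous function on $[0,T]\times\R$ which has a bounded derivative $\partial_xu$, takes the data $u_0$, and satisfies the equation in the sense of distributions. It is \emph{global} if this holds for every $T$. Under \eqref{sig}, solutions are smooth for $t>0$.

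We begin with the case
\begin{equation}\label{cvx}
u_-\le u_+,\qquad f''(u)>0\quad(u\in\R).
\end{equation}
Let $u_0^{\rm R}(x)=u_\pm$ for $\pm x>0$. The inviscid equation with these data is solved by the rarefaction wave $u^r(x/t)$, where
\[
u^r(\xi)=\begin{cases}u_-&(\xi\le f'(u_-)),\\ (f')^{-1}(\xi)&(f'(u_-)\le\xi\le f'(u_+)),\\ u_+&(\xi\ge f'(u_+)).\end{cases}
\]
We put $e(t)=\sup_x|u(t,x)-u^r(x/t)|$.

\begin{theorem}\label{T1}
Assume \eqref{sig} and \eqref{cvx}.

\noindent{\rm(1)} If $\sigma(-\infty)=-\infty$, then for every $u_0$ the problem \eqref{eq} has a unique global solution, $\partial_xu$ is bounded on $(0,\infty)\times\R$, and $e(t)\to0$ as $t\to\infty$.

\noindent{\rm(2)} If $\sigma(-\infty)>-\infty$, then there is a smooth $u_0$, equal to $u_0^{\rm R}$ outside a compact set, for which \eqref{eq} has no global solution.
\end{theorem}

Part (1) includes \eqref{pow} for every $p>0$. For $H^2$ perturbations the solution also has the Sobolev regularity found in \cite{MY}; see Remark \ref{sob}. The rate of convergence is as follows.

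\begin{theorem}\label{T2}
Let $u$ be a solution as in Theorem \ref{T1}\,{\rm(1)}.

\noindent{\rm(1)} If $u_0-u_0^{\rm R}\in L^q$ with $1\le q<\infty$, then $e(t)\le Ct^{-1/(q+1)}$ for $t\ge1$.

\noindent{\rm(2)} For $u_-<u_+$ this exponent is optimal for every $q$. More precisely, every solution satisfies $\limsup_{t\to\infty}t^{1/2}e(t)>0$. If $q>1$ and $\theta>1/(q+1)$, there is $u_0$ with $u_0-u_0^{\rm R}\in L^q$ and $\limsup_{t\to\infty}t^\theta e(t)=\infty$.
\end{theorem}

Next we let $f$ and $u_\pm$ be arbitrary, and assume
\begin{equation}\label{onto}
\sigma(-\infty)=-\infty,\qquad\sigma(+\infty)=+\infty .
\end{equation}
By Theorem \ref{T1}\,(2) and its mirror image for concave $f$, neither half of \eqref{onto} can be dropped. On the interval between $u_-$ and $u_+$, let $\hat f$ be the convex envelope of $f$ if $u_-\le u_+$ and the concave envelope if $u_->u_+$. Outside this interval put $\hat f=f$. The entropy solution of the Riemann problem is $u^{\rm R}(x/t)$, where $u^{\rm R}(\xi)$ is the point $k$ of the interval at which $\hat f(k)-\xi k$ is minimal (maximal if $u_->u_+$). This point is unique except for $\xi$ in a countable set $\Sigma$, the set of speeds of the discontinuities.

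\begin{theorem}\label{T3}
Assume \eqref{sig} and \eqref{onto}. For all $f$, $u_\pm$ and $u_0$, the problem \eqref{eq} has a unique global solution, $\partial_xu$ is bounded on $(0,\infty)\times\R$, and the following hold as $t\to\infty$.

\noindent{\rm(1)} $\sup_x|f(u)-\sigma(\partial_xu)-\hat f(u)|\to0$.

\noindent{\rm(2)} $u(t,t\xi)\to u^{\rm R}(\xi)$ uniformly on every closed subset of $\R\setminus\Sigma$.

\noindent{\rm(3)} If $f(k)\ne\hat f(k)$, there are points $X(t)$ with $u(t,X(t))=k$ and $X(t)/t\to\hat f'(k)$ such that $u(t,X(t)+\cdot)$ converges locally uniformly to the viscous shock profile $U$ defined by
\[
\sigma(U')=f(U)-\hat f(U),\qquad U(0)=k .
\]
\end{theorem}

The Riemann solution is a single shock of speed $s$ when $u_-\neq u_+$ and the Rankine--Hugoniot and Ole\u{\i}nik conditions hold:
\begin{equation}\label{ole}
\begin{gathered}
f(u_+)-f(u_-)=s(u_+-u_-),\\
(u_+-u_-)\big(f(k)-f(u_-)-s(k-u_-)\big)>0\quad\text{for $k$ strictly between $u_-$ and $u_+$}.
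\end{gathered}
\end{equation}
The degenerate cases $f'(u_\pm)=s$ are allowed. Then $\hat f$ is the chord, and the profile $U$ is unique up to translation and connects $u_-$ to $u_+$.

\begin{theorem}\label{T4}
Assume \eqref{sig}, \eqref{onto} and \eqref{ole}.

\noindent{\rm(1)} For every $u_0$ there is $X(t)=st+o(t)$ such that $\sup_x|u(t,x)-U(x-X(t))|\to0$.

\noindent{\rm(2)} If $u_0-U\in L^1$ and $x_0=(u_--u_+)^{-1}\int(u_0-U)\dd x$, then $u(t)-U(\cdot-st-x_0)\to0$ in $L^1$ and in $L^\infty$.
\end{theorem}

Finally, the rarefaction wave remains stable when the viscosity is singular or degenerate.

\begin{theorem}\label{T5}
Assume \eqref{cvx}. Let $\sigma$ be continuous and nondecreasing, with $\sigma(0)=0$ and $\sigma(-\infty)=-\infty$. Then for every $u_0$ the problem \eqref{eq} has a unique global solution, and $e(t)\to0$. If $u_0-u_0^{\rm R}\in L^q$ with $1\le q<\infty$, then
\begin{equation}\label{rough}
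e(t)\le Ct^{-1/(q+1)}+C\Big(\frac1t\int_0^t\sigma\Big(\frac{C}{1+\tau}\Big)\dd\tau\Big)^{1/2}\qquad(t\ge1).
\end{equation}
\end{theorem}

This covers the Ostwald--de Waele law $\sigma(v)=\mu|v|^{p-1}v$ for all $p>0$. For $p<1$ the last term of \eqref{rough} is $O(t^{-p/2})$.

Let us compare these results with earlier work. For linear viscosity and convex flux, the stability of both kinds of waves goes back to Il'in--Ole\u{\i}nik \cite{IO}. Matsumura--Nishihara \cite{MN} treated the rarefaction wave for the Ostwald--de Waele law with $p>1$. The pseudo-plastic case was first studied by Matsumura--Yoshida \cite{MY}, who proved the global stability of constant states and rarefaction waves in $H^2$ under \eqref{pow} with $p>3/7$. Yoshida \cite{Y2} reached $p>1/3$, which is the widest range known to us. He obtained the uniform rates $t^{-1/4+\eps}$ for $q=2$ and $t^{-1/2+\eps}$ for $q=1$; Theorem \ref{T2} replaces them by $t^{-1/3}$ and $t^{-1/2}$. For viscosity linear in $\partial_xu$, the rate $t^{-1/2}$ was obtained by Hattori--Nishihara \cite{HN} for the Burgers equation, and by Harabetian \cite{Har}, up to a logarithm, for convex fluxes. Bounded $\sigma$ were studied by Kurganov--Rosenau \cite{KR}, who proved global regularity for small data, and by Goodman--Kurganov--Rosenau \cite{GKR}, who proved breakdown for large data. Theorem \ref{T1}\,(2) is a version of their breakdown result which needs only a lower bound on $\sigma$.

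Under \eqref{sig} and \eqref{onto}, the local stability of viscous shock waves is due to Yoshida \cite{Y1}. Their global stability is recorded as open in \cite{MY}, and Theorem \ref{T4} settles it. For linear viscosity, Theorem \ref{T4}\,(2) is the theorem of Freist\"uhler--Serre \cite{FS}, and Theorem \ref{T3} corresponds to Weinberger's convergence along rays \cite{W} and to the convergence to systems of waves of Mejai--Volpert \cite{MV}. See also \cite{KKS} for recent $L^2$ estimates near a composite wave. Theorem \ref{T3} does not determine the $o(t)$ corrections to the shock positions in a composite wave, nor the inner profile of a contact discontinuity on which $f$ is affine.

Our proofs rest on the fact that $u$ and the total flux $Q=f(u)-\sigma(\partial_xu)$ solve the same linear parabolic equation. The maximum principle for $Q$ was used in \cite{KR}, and here it replaces the higher order energy estimates that restrict $p$ in \cite{MY,Y2}. For linear viscosity, the curve $x\mapsto(u,Q)$ has been studied by Bianchini--Bressan \cite{BB}; see also \cite{BCS}. To find its limit, we first show that $u$ becomes monotone, by a planar argument in the spirit of Matano \cite{Mat}. We then use the Legendre transform of a primitive of $u$, as in Hopf's formula \cite{Hopf}.

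Section 2 collects standard facts on parabolic equations. In Section 3 we introduce the total flux, prove global existence, and reduce Theorems \ref{T1}\,(1) and \ref{T3} to \emph{a priori} estimates, which are proved in Sections 4 and 5. Section 6 contains the decay estimates and the proofs of Theorems \ref{T2} and \ref{T5}. Shock waves are treated in Section 7 and breakdown in Section 8.

\medskip
\noindent{\bf Some Notation.} The letters $C$ and $c$ stand for positive constants that may change from line to line. We write $\|\cdot\|_q$ for the norm of $L^q(\R)$, $\langle x\rangle=(1+x^2)^{1/2}$ and $(a)^+=\max\{a,0\}$. Derivatives are also written as subscripts. Integrals without limits are over $x\in\R$.

\section{Preliminaries}

Three changes of variables preserve the form of \eqref{eq}. Replacing $u(t,x)$ by $u(t,x+st)$ replaces $f(u)$ by $f(u)-su$. Replacing it by $-u(t,-x)$ replaces $f(u)$ by $f(-u)$. Replacing it by $u(t,-x)$ exchanges $u_-$ and $u_+$, and replaces $f$ by $-f$ and $\sigma(v)$ by $-\sigma(-v)$. By the last of these, we may assume $u_-\le u_+$ in Theorems \ref{T3} and \ref{T4}.

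\begin{lemma}\label{mp}
Let $\Omega$ be relatively open in $(t_0,t_1]\times\R$, and let $P=\partial_t+b\partial_x-a\partial_x^2$ with $a\ge0$ and $a,b$ bounded. Let $Y$ be continuous and bounded below on $\overline\Omega$, and smooth in $\Omega$. If $Y\ge0$ on $\overline\Omega\setminus\Omega$ and $PY\ge0$ wherever $Y<0$, then $Y\ge0$.
\end{lemma}

\begin{proof}
Let $C>\sup(a+|b|)$. If $Y$ is negative somewhere, then for small $\eps>0$ the function $Y_\eps=Y+\eps(C(t-t_0)+\langle x\rangle)$ has a negative minimum at a point of $\Omega$. There $PY_\eps\le0$, whereas $Y<0$ gives $PY_\eps>0$.
\end{proof}

The next lemma is classical; see \cite[Chapters III--V]{LSU}. Part (1) follows from the De Giorgi--Nash estimate for difference quotients of $u$ and the Schauder estimates. Part (2) is contained in \cite[Chapter V, Theorem 8.1]{LSU}.

\begin{lemma}\label{reg}
Assume \eqref{sig}.

\noindent{\rm(1)} A solution on $[0,T]$ is smooth for $t>0$. For $\tau>0$, each of its derivatives is bounded on $[\tau,T]\times\R$ in terms of $\tau$, $f$, $\sigma$ and the bounds for $|u|$ and $|u_x|$, independently of $T$.

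\noindent{\rm(2)} Suppose that $f$ has compact support, $\sigma$ is affine near $+\infty$ and near $-\infty$, and $u_0$ is smooth and bounded with bounded derivatives. Then there is a global solution for which $u_t,u_x,u_{xx}$ are bounded and continuous on each $[0,T]\times\R$.
\end{lemma}

\begin{lemma}\label{diff}
Let $u,\tilde u$ be solutions on $[0,T]$. Put $w=u-\tilde u$, $[f]=f(u)-f(\tilde u)$ and $[\sigma]=\sigma(u_x)-\sigma(\tilde u_x)$.

\noindent{\rm(1)} If $\sigma$ is continuous and nondecreasing and $w(0)\le0$, then $w\le0$. In particular, solutions are unique.

\noindent In the remaining statements assume \eqref{sig}.

\noindent{\rm(2)} If $w(0)\in L^1$, then $\int w(t)$ is constant. For every smooth $\chi\ge0$ with $\chi'$ compactly supported,
\begin{equation}\label{kato}
\int|w(t)|\chi\le\int|w(0)|\chi+\int_0^t\!\!\int\big(|[f]|+|[\sigma]|\big)|\chi'| .
\end{equation}
In particular, $\|w(t)\|_1$ is nonincreasing.

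\noindent{\rm(3)} If $f$ is convex, $\tilde u_x\ge0$ and $w(0)\in L^q$ with $1<q<\infty$, then $\|w(t)\|_q\le\|w(0)\|_q$.

\noindent{\rm(4)} If $\tilde u$ is constant and $w(0)\in L^2$, then $\|w(t)\|_2^2+c\int_0^t\|w_x\|_2^2\le\|w(0)\|_2^2$, where $c$ depends only on $\sigma$ and the bound for $|u_x|$.
\end{lemma}

\begin{proof}
Let $\eta\in C^{1,1}$ be convex with $\eta(0)=\eta'(0)=0$, and let $\rho=e^{-\eps\langle x\rangle}$ with $0<\eps<1$. Testing the equation for $w$ with $\eta'(w)\rho$ gives
\begin{equation}\label{ent}
\ddt\int\eta(w)\rho+\int\big(\eta''(w)w_x[\sigma]+\tilde u_x\Gamma\big)\rho=\int\big(F-\eta'(w)[\sigma]\big)\rho',
\end{equation}
where
\[
F=\int_0^w\eta'(z)f'(\tilde u+z)\dd z,\qquad \Gamma=\int_0^w\eta''(z)\big(f'(\tilde u+z)-f'(\tilde u)\big)\dd z .
\]
Here $w_x[\sigma]\ge0$, $|\rho'|\le\eps\rho$, $|F|\le C\eta(w)$ and $|\Gamma|\le C(w\eta'(w)-\eta(w))$.

For (1) take $\eta=((w)^+)^2$. Since $[\sigma]$ is bounded,
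\[
\ddt\int\eta(w)\rho\le C\int\eta(w)\rho+C\eps^2\int\rho\le C\int\eta(w)\rho+C\eps .
\]
Apply Gronwall's inequality and let $\eps\to0$.

Under \eqref{sig} we have $w_x[\sigma]\ge c(w_x^2+[\sigma]^2)$. Take $\eta=|w|^q$ if $q\ge2$, and $\eta=(w^2+\delta^2)^{q/2}-\delta^q$ if $1<q<2$. Then
\[
|\eta'(w)[\sigma]\rho'|\le\tfrac12\eta''(w)w_x[\sigma]\rho+C\eps^2|w|^q\rho .
\]
In cases (3) and (4) we have $\tilde u_x\Gamma\ge0$. These statements follow by integrating \eqref{ent} in time, letting $\delta\to0$, applying Gronwall's inequality and letting $\eps\to0$.

In case (2) we have $w(0)\in L^2$, and the same argument with $|\tilde u_x\Gamma|\le Cw^2$ shows that $w\in L^2(0,T;H^1)$. Now use \eqref{ent} with the weight $\chi\rho$ and $\eta=(w^2+\delta^2)^{1/2}-\delta$. As $\delta\to0$, we have $|\Gamma|\le C\delta$ and $F\to\operatorname{sgn}(w)[f]$. The terms containing $\rho'$ then vanish as $\eps\to0$, because $\|\rho'\|_2\le C\eps^{1/2}$. This proves \eqref{kato}. Testing the equation with $\rho$ shows in the same way that $\int w$ is constant.
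\end{proof}

\section{Reformulation of the problem}

In this section we pass from $u$ to its total flux and its primitive,
\[
Q=f(u)-\sigma(u_x),\qquad \Phi(t,x)=\int_0^xu_0(y)\dd y-\int_0^tQ(\tau,x)\dd\tau .
\]
Thus $\Phi_x=u$ and $\Phi_t=-Q$. Since $u_t=-Q_x$ and $Q_t=f'(u)u_t-\sigma'(u_x)u_{tx}$, we have
\begin{equation}\label{LQ}
\cL u=\cL Q=0,\qquad \cL:=\partial_t+f'(u)\partial_x-\sigma'(u_x)\partial_x^2 .
\end{equation}
Let $m=\inf u_0$, $M=\sup u_0$ and $D=\osc_{[m,M]}f$, and let $K_0>0$ be a Lipschitz constant of $u_0$.

\begin{theorem}[global existence]\label{ex}
Assume \eqref{sig}. Every solution on $[0,T]$ satisfies
\begin{equation}\label{grad}
m\le u\le M,\qquad \sigma(-K_0)-D\le\sigma(u_x)\le\sigma(K_0)+D,
\end{equation}
and $u(t,x)\to u_\pm$ as $x\to\pm\infty$, uniformly on $[0,T]$. If $f''\ge\kappa>0$ on $[m,M]$, then also
\begin{equation}\label{one}
u_x\le(\kappa t+K_0^{-1})^{-1}.
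\end{equation}
Suppose that \eqref{onto} holds, or that $f''>0$ and $\sigma(-\infty)=-\infty$. Then there is a global solution, and $|u_x|\le K$ for a constant $K$ independent of $t$.
\end{theorem}

\begin{proof}
First let $f,\sigma,u_0$ be as in Lemma \ref{reg}\,(2). By \eqref{LQ} and Lemma \ref{mp}, both $u$ and $Q$ stay between their initial infima and suprema. This gives \eqref{grad}. The derivative $v=u_x$ satisfies
\[
v_t+\big(f'(u)-\sigma''(v)v_x\big)v_x-\sigma'(v)v_{xx}=-f''(u)v^2 .
\]
Lemma \ref{mp} applied to $(\kappa t+K_0^{-1})^{-1}-v$ gives Ole\u{\i}nik's estimate \eqref{one}.

For Lipschitz $u_0$, mollify the data, which preserves the bounds $m,M,K_0$. The solutions are uniformly Lipschitz in $x$. As $u_t=-Q_x$ with $Q$ bounded, they are also uniformly $\frac12$-H\"older in $t$. By Lemma \ref{reg}\,(1), a subsequence converges to a solution that obeys the same estimates.

For general $f$ and $\sigma$, we modify $f$ outside a compact interval containing $[m,M]$, and $\sigma$ outside $[-K,K]$ with $K>K_0$, so that the above applies. A given solution on $[0,T]$ also solves the modified problem if both intervals are large. By uniqueness it satisfies \eqref{grad} and \eqref{one}. If $x_n\to\pm\infty$, a subsequence of $u(t,x+x_n)$ converges locally uniformly to a solution with constant data $u_\pm$, hence to $u_\pm$. This proves the statement on the far field.

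For existence, choose $K$ with $\sigma(-K)<\sigma(-K_0)-D$. Under \eqref{onto}, require also $\sigma(K)>\sigma(K_0)+D$. The solution of the modified problem satisfies $|u_x|\le K$ by \eqref{grad}, and by \eqref{one} in the convex case. So it solves \eqref{eq}.
\end{proof}

\begin{remark}\label{sob}
Assume \eqref{cvx} and \eqref{pow} with $p=1/2$, and let $u_0-u_0^{\rm R}\in L^2$ and $u_0'\in H^1$. By \cite[Theorems 1.1 and 1.2]{MY} there is a global solution with
\[
u-u_0^{\rm R}\in C([0,\infty);L^2),\qquad u_x\in (C\cap L^\infty)([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2).
\]
For such data the solution of Theorem \ref{T1}\,(1) has this regularity too. Indeed, we may change $\sigma$ outside $[-K,K]$ so that \eqref{pow} holds with $p=1/2$, and then apply uniqueness.
\end{remark}

For $u_-<k<u_+$ we define
\[
H(t,k)=\min_{x\in\R}\big(\Phi(t,x)-kx\big),
\]
and let $X(t,k)$ be the smallest minimizer. By the far field behavior, the minimizers stay in a compact set for bounded $t$. At $x=X(t,k)$ with $t>0$ we have $u=k$ and $u_x\ge0$. The function $H$ is concave in $k$, and
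\begin{equation}\label{sub}
H(t,k')\le H(t,k)-(k'-k)X(t,k)\qquad(u_-<k'<u_+).
\end{equation}
It is also Lipschitz in $t$. The function $\tau\mapsto\Phi(\tau,X(t,k))-kX(t,k)-H(\tau,k)$ has a minimum at $\tau=t$. Hence, for almost every $t$,
\begin{equation}\label{Ht}
H_t(t,k)=-Q(t,X(t,k))=-f(k)+\sigma\big(u_x(t,X(t,k))\big)\ge-f(k).
\end{equation}

The envelope $\hat f$ is locally Lipschitz on $\R$, and it is affine on each component of $\{f>\hat f\}$. It is differentiable on $(u_-,u_+)$, because a supporting line at a point where $\hat f=f$ is tangent to $f$. We measure the failure of monotonicity of $u$ by
\[
\omega(t)=\sup_{x\le y}\big(u(t,x)-u(t,y)\big).
\]

\begin{theorem}[\emph{a priori} estimates]\label{apriori}
Assume \eqref{sig} and $u_-\le u_+$. Let $u$ be a global solution with $|u_x|\le K$. Then, as $t\to\infty$,
\begin{gather}
\sup_x\operatorname{dist}\big(u(t,x),[u_-,u_+]\big)\to0,\qquad\omega(t)\to0,\label{A1}\\
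X(t,k)/t\to\hat f'(k)\qquad(u_-<k<u_+),\label{A2}\\
\sup_x|Q-\hat f(u)|\to0.\label{A3}
\end{gather}
\end{theorem}

Granting this theorem, we can prove the first asymptotic results.

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T1}\,{\rm(1)}]
Existence and uniqueness have been shown, and Theorem \ref{T3}\,(1) is \eqref{A3}. It can be written as $u_x=\sigma^{-1}(f(u)-\hat f(u)+o(1))$, uniformly in $x$. So (3) follows, with $X(t)=X(t,k)$, from \eqref{A2} and continuous dependence for ordinary differential equations.

For (2), let $t_n\to\infty$ and let $\xi_n$ lie in the given closed set. We may assume that $\xi_n\to\xi\in[-\infty,\infty]\setminus\Sigma$ and $u(t_n,t_n\xi_n)\to k_*$, where $k_*\in[u_-,u_+]$ by \eqref{A1}. With $u^{\rm R}(\pm\infty)=u_\pm$ we have $u^{\rm R}(\xi_n)\to u^{\rm R}(\xi)$. Suppose that $u^{\rm R}(\xi)<k<k_*$ for some $k$. Then $\hat f'(k)>\xi$, so $t_n\xi_n<X(t_n,k)$ for large $n$ by \eqref{A2}. Hence $u(t_n,t_n\xi_n)\le k+\omega(t_n)$, which contradicts $k_*>k$. The case $k_*<u^{\rm R}(\xi)$ is excluded in the same way. This proves (2).

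The proof of (2) uses only Theorem \ref{apriori}. Under \eqref{cvx} we have $\Sigma=\emptyset$ and $u^{\rm R}=u^r$, so it also gives Theorem \ref{T1}\,(1).
\end{proof}

In the next two sections, $u$ is as in Theorem \ref{apriori}. By Lemma \ref{reg}, there is $B>0$ with $|u_{xx}|\le B$ for $t\ge1$.

\section{A priori estimates I}

In this section we show that the solution becomes monotone.

\begin{proposition}\label{mono}
The limits \eqref{A1} hold, and $\liminf_{t\to\infty}\inf_xu_x\ge0$.
\end{proposition}

The proof uses the following decay estimate for a single bump.

\begin{lemma}\label{bump}
For each $k\ne u_\pm$ there is $C_k$ with the following property. Let $T>0$, and let $\Omega$ be a bounded connected component of $\{u>k\}$ or of $\{u<k\}$ in $[0,T]\times\R$. Then $|u-k|\le C_kT^{-1/4}$ on $\Omega\cap\{t=T\}$.
\end{lemma}

\begin{proof}
Put $w=(u-k)\mathbf 1_\Omega$. Since $u=k$ on the relative boundary of $\Omega$, the function $w$ is continuous, has compact support, and is locally Lipschitz for $t>0$. Choose $R_k$ so that $u_0\ne k$ for $|x|\ge R_k$. As $\Omega$ is bounded, it does not meet the two half-lines $\{t=0,\ |x|\ge R_k\}$. Thus $\|w(0)\|_2$ is bounded independently of $T$ and $\Omega$.

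For even $n\ge2$, multiply the equation by $w^{n-1}$ and integrate. The convective term integrates to zero on each component of a time slice of $\Omega$, so
\[
\ddt\int w^n+n(n-1)\int w^{n-2}\sigma(w_x)w_x=0 .
\]
Hence $\|w\|_n$ is nonincreasing, and so is $\|w\|_\infty$. For $n=2$, the bound $|w_x|\le K$ gives $\int_0^T\|w_x\|_2^2\le C\|w(0)\|_2^2$. Therefore
\[
T\|w(T)\|_\infty^4\le\int_0^T\|w\|_\infty^4\le4\int_0^T\|w\|_2^2\|w_x\|_2^2\le C\|w(0)\|_2^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{mono}]
If $k>u_+$, every component of $\{u>k\}$ in $[0,T]\times\R$ is bounded. The same holds for $\{u<k\}$ if $k<u_-$. So Lemma \ref{bump} gives the first limit in \eqref{A1}.

Suppose that $\omega$ does not tend to zero. By the first limit, there are $k\in(u_-,u_+)$ and $\delta>0$ such that, for arbitrarily large $T$, we can find $x<y$ with
\[
u(T,x)>k+\delta,\qquad u(T,y)<k-\delta .
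\]
Fix such a $T$ with $C_kT^{-1/4}<\delta$. By Lemma \ref{bump}, the component of $\{u>k\}$ containing $(T,x)$ and the component of $\{u<k\}$ containing $(T,y)$ are both unbounded. Choose $R>|x|+|y|$ so that $u>k$ on $[0,T]\times[R,\infty)$ and $u<k$ on $[0,T]\times(-\infty,-R]$. Then there is a path in $\{u>k\}$ from $(T,x)$ to $(T,R)$, and a path in $\{u<k\}$ from $(T,-R)$ to $(T,y)$. Both lie in the half-plane $\{t\le T\}$. Their endpoints alternate on its boundary, since $-R<x<y<R$. By the Jordan curve theorem the paths meet, which is impossible.

Finally, if $t\ge1$ and $u_x(t,x)=-d<0$, then $u(t,x)-u(t,x+d/B)\ge d^2/(2B)$. Thus $u_x\ge-(2B\omega(t))^{1/2}$.
\end{proof}

\section{A priori estimates II}

In this section we determine the limit of the total flux.

\begin{proposition}\label{flux}
The limits \eqref{A2} and \eqref{A3} hold.
\end{proposition}

If $u_-=u_+$, then $\hat f=f$, and $u_x\to0$ uniformly by \eqref{A1} and $|u_{xx}|\le B$. So let $u_-<u_+$, and put
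\[
g=f-\hat f\ge0,\qquad Z=Q-\hat f(u)=g(u)-\sigma(u_x).
\]
We first bound $Z$ from below, and then show that it is small on average along each level.

\begin{lemma}\label{low}
$\liminf_{t\to\infty}\inf_xZ\ge0$.
\end{lemma}

\begin{proof}
On $[u_-,u_+]$, the function $\hat f$ is a uniform limit of maxima of finitely many affine functions $\ell\le f$. By \eqref{A1}, it suffices to show that $\liminf_{t\to\infty}\inf_x(Q-\ell(u))\ge0$ for each such $\ell$.

Given $\eps>0$, choose $T\ge1$ so that $f(u)\ge\ell(u)-\eps$ for $t\ge T$. Put $\varphi=1+\sup|u|^2-u^2\ge1$ and
\[
Y=Q-\ell(u)+2\eps+Ae^{-\gamma(t-T)}\varphi ,
\]
with $A>0$ so large that $Y(T,\cdot)\ge0$. By \eqref{LQ},
\[
\cL Y=Ae^{-\gamma(t-T)}\big(2\sigma'(u_x)u_x^2-\gamma\varphi\big).
\]
Where $Y<0$ we have $\sigma(u_x)>f(u)-\ell(u)+2\eps\ge\eps$. There $u_x$ lies in a fixed compact subset of $(0,K]$, so $\cL Y\ge0$ if $\gamma>0$ is small. Lemma \ref{mp} gives $Y\ge0$ for $t\ge T$. Let $t\to\infty$ and then $\eps\to0$.
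\end{proof}

\begin{lemma}\label{avg}
For $u_-<k<u_+$, the limit \eqref{A2} holds and
\[
\lim_{T\to\infty}\frac1T\int_0^T|Z(t,X(t,k))|\dd t=0 .
\]
\end{lemma}

\begin{proof}
The function $\liminf_{t\to\infty}H(t,\cdot)/t$ is concave, and it is at least $-f$ by \eqref{Ht}. Hence it is at least $-\hat f$. On the other hand, $H_t=-\hat f(k)-Z(t,X(t,k))$, so $\limsup H(t,k)/t\le-\hat f(k)$ by Lemma \ref{low}. Thus
\[
H(t,k)/t\to-\hat f(k).
\]
It follows that the time average of $Z(t,X(t,k))$ tends to zero. Its negative part tends to zero by Lemma \ref{low}, so the average of its absolute value tends to zero too. To obtain \eqref{A2}, divide \eqref{sub} by $t$, let $t\to\infty$, and let $k'\to k$ from either side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flux}]
It remains to bound $Z$ from above. Fix $\eps>0$. By Proposition \ref{mono}, there is $T_0\ge1$ with $\sigma(u_x)\ge-\eps$ for $t\ge T_0$. Then $Z\le2\eps$ wherever $t\ge T_0$ and $g(u)\le\eps$. In the open set $\{g(u)>\eps\}$ we have $\cL Z=0$, because $\hat f$ is locally affine on $\{g>0\}$. Let $E=\{k:g(k)\ge\eps\}$, a compact subset of $(u_-,u_+)$. By Lemma \ref{mp}, the bound $Z\le2\eps$ holds for all $t\ge t_*$ once we find a single time $t_*\ge T_0$ such that
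\begin{equation}\label{star}
Z(t_*,x)\le2\eps\qquad\text{whenever }u(t_*,x)\in E .
\end{equation}

Choose $d>0$ with $\sigma(d)\le\eps/2$. For $t\ge1$, the function $Z(t,\cdot)$ has a Lipschitz constant $C_1$ independent of $t$. Choose $\rho>0$ with $B\rho\le d/2$ and $C_1\rho\le\eps$, and put $\delta=d\rho/4$. Take $k_1,\dots,k_N\in E$ such that every point of $E$ is within $\delta$ of some $k_j$. By Lemma \ref{avg} and \eqref{A1}, there is $t_*\ge T_0$ such that, with $X_j=X(t_*,k_j)$,
\[
\omega(t_*)<\delta,\qquad |Z(t_*,X_j)|\le\eps/2\quad(j=1,\dots,N).
\]
At $(t_*,X_j)$ we have $\sigma(u_x)=g(k_j)-Z\ge\eps/2$, so $u_x\ge d$. Hence $u_x\ge d/2$ on $[X_j-\rho,X_j+\rho]$, and
\[
u(t_*,X_j-\rho)\le k_j-2\delta,\qquad u(t_*,X_j+\rho)\ge k_j+2\delta .
\]
Since $\omega(t_*)<\delta$, every $x$ with $|u(t_*,x)-k_j|\le\delta$ lies in $[X_j-\rho,X_j+\rho]$. At such a point $Z\le\eps/2+C_1\rho\le2\eps$. This proves \eqref{star}, and hence Proposition \ref{flux} and Theorem \ref{apriori}.
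\end{proof}

\section{A priori estimates III}

In this section we prove the decay estimates. Assume \eqref{sig}, \eqref{cvx} and $\sigma(-\infty)=-\infty$, and put $\kappa=\min_{[m,M]}f''$. Let $V$ be the solution whose data equal $u_\pm$ for $\pm x\ge1$ and are affine on $[-1,1]$. By comparison with its translates and by \eqref{one},
\begin{equation}\label{Vx}
0\le V_x\le(\kappa t+K_1^{-1})^{-1},\qquad K_1=1+u_+-u_- .
\end{equation}

\begin{proposition}\label{dec}
For $t\ge1$ and $1\le q<\infty$,
\begin{align}
\|u(t)-V(t)\|_\infty&\le2\Big(\frac{\|u_0-V(0)\|_q^q}{\kappa t}\Big)^{1/(q+1)},\label{D1}\\
\|V(t)-u^r(\cdot/t)\|_\infty&\le Ct^{-1/2},\label{D2}\\
\|V(t)-u^r(\cdot/t)\|_\infty&\le C\Big(\frac1t+\frac1t\int_0^t\sigma\big((\kappa\tau+K_1^{-1})^{-1}\big)\dd\tau\Big)^{1/2}.\label{D3}
\end{align}
The constant in \eqref{D2} depends on $\sigma$ only through an upper bound for $\sigma'$ on $[0,K_1]$. The constant in \eqref{D3} does not depend on $\sigma$.
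\end{proposition}

\begin{proof}
Put $w=u-V$. Lemma \ref{diff} gives $\|w(t)\|_q\le\|w(0)\|_q$, and \eqref{one} and \eqref{Vx} give $w_x\le1/(\kappa t)$. If $|w(t,x)|=\delta$, then $|w(t)|\ge\delta/2$ on an interval of length $\kappa t\delta/2$ on one side of $x$. Thus $\kappa t(\delta/2)^{q+1}\le\|w(0)\|_q^q$, which is \eqref{D1}.

For \eqref{D2} and \eqref{D3} we may assume $u_-<u_+$. By the symmetry $u\mapsto-u(t,-x)$, it suffices in each case to bound $V-u^r$ from one side.

To prove \eqref{D2}, normalize $f'(u_-)=0$ and put $\lambda=f'(u_+)$. The function $z=f'(V)$ satisfies
\[
z_t+zz_x=az_{xx}+bz_x^2,\qquad a=\sigma'(V_x),\quad b=-af'''(V)/f''(V)^2 .
\]
Choose $A$ with $a,|b|\le A$. Let $S=(\xi^2+4)^{1/2}$ and $G(\xi)=(\xi+S)/2$. Then
\[
G'=G/S\in(0,1),\qquad 0<G''=2/S^3\le G',\qquad (\xi)^+\le G\le(\xi)^++1 .
\]
With $\tau=1+t$ and $d=\max\{4A,1+\lambda\}$, put $W=\tau^{-1/2}G(\xi)$, where $\xi=\tau^{-1/2}x+d$. Since $G'(G-\xi/2)=G/2$,
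\[
W_t+WW_x=\tfrac d2\,\tau^{-3/2}G'\ge2A\tau^{-3/2}G'\ge aW_{xx}+bW_x^2 .
\]
So $Y=W-z$ satisfies
\[
Y_t+\big(z-b(W_x+z_x)\big)Y_x-aY_{xx}\ge-W_xY,
\]
and the right side is positive where $Y<0$. Initially $Y\ge0$, because $z=0$ for $x\le-1$ and $W\ge\lambda$ for $x\ge-1$. Lemma \ref{mp} gives $z\le W$. Hence
\[
f'(V)\le\min\big\{\lambda,\ (x)^+/t+(d+1)t^{-1/2}\big\}\le f'(u^r(x/t))+(d+1)t^{-1/2},
\]
and \eqref{D2} follows.

To prove \eqref{D3}, form $H$ and $X$ from $V$. We have $|H(0,k)|\le K_1$. By \eqref{Ht} and \eqref{Vx},
\[
|H(t,k)+tf(k)|\le N:=K_1+\int_0^t\sigma\big((\kappa\tau+K_1^{-1})^{-1}\big)\dd\tau .
\]
Put $h=(N/t)^{1/2}$. If $u_-<k<k+h<u_+$, then \eqref{sub} gives
\[
X(t,k)\le\frac{H(t,k)-H(t,k+h)}h\le t\big(f'(k+h)+2h\big).
\]
Given $x$, take $k=u^r(x/t)-(1+2/\kappa)h$. If $k\le u_-$, then $V(t,x)\ge k$. Otherwise $f'(k+h)+2h\le f'(u^r(x/t))\le x/t$, so $X(t,k)\le x$, and again $V(t,x)\ge k$. This proves \eqref{D3}.
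\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (1) follows from \eqref{D1} and \eqref{D2}. For (2), normalize $f(u_+)=f'(u_+)=0$, so that $u^r=u_+$ for $x\ge0$. For $\zeta\in C_c^\infty(\R)$,
\begin{equation}\label{weak}
\ddt\int(u-u^r)\zeta=\int\big(f(u)-f(u^r)-\sigma(u_x)\big)\zeta' .
\end{equation}
By \eqref{one}, on any interval $J$,
\begin{equation}\label{tv}
\int_J|u_x|\le\frac{C|J|}{1+t}+\osc_Ju(t).
\end{equation}

Suppose that $e(t)=o(t^{-1/2})$. Take $\zeta=\chi(x/\sqrt T)$ with $\chi\in C_c^\infty(-1,1)$ and $\chi(0)=1$. Let $T\le t\le2T$ and $T\to\infty$. On $J=[-\sqrt T,\sqrt T]$, both $u-u_+$ and $u^r-u_+$ are $O(T^{-1/2})$. Hence $f(u)-f(u^r)=o(T^{-1})$ on $J$, and $\int_J|u_x|=O(T^{-1/2})$ by \eqref{tv}. Since $\|u_x\|_\infty\to0$ by \eqref{A3},
\begin{align*}
\int\sigma(u_x)\zeta'&=\sigma'(0)\int u_x\zeta'+o(T^{-1})\\
&=\sigma'(0)\int_{-\sqrt T}^0\frac{\zeta'}{tf''(u^r)}\dd x-\sigma'(0)\int(u-u^r)\zeta''+o(T^{-1})
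=\frac{\sigma'(0)}{tf''(u_+)}+o(T^{-1}).
\end{align*}
Integrate \eqref{weak} over $[T,2T]$. The left side tends to $0$ and the right side to $-\sigma'(0)\log2/f''(u_+)$, a contradiction.

Now let $q>1$. We may assume $1/(q+1)<\theta<1/2$, and choose $\gamma$ with $1/q<\gamma<\theta/(1-\theta)$. Take $u_0=u_-$ for $x\le-1$ and $u_0=u_++x^{-\gamma}$ for $x\ge1$. Suppose that $e(t)\le Ct^{-\theta}$ for all $t>0$. Take $\zeta=\chi(x/L)$ with $L=T^{1-\theta}$ and a nonzero $\chi\ge0$ in $C_c^\infty(1,2)$. Integrating \eqref{weak} over $[0,T]$, and using $|\sigma(u_x)|\le C|u_x|$ and \eqref{tv}, we obtain for large $T$
\[
cL^{1-\gamma}\le CLT^{-\theta}+C\int_0^T\Big(t^{-2\theta}+\frac1{1+t}+\frac{t^{-\theta}}L\Big)\dd t\le CT^{1-2\theta}.
\]
This is impossible, because $(1-\theta)(1-\gamma)>1-2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Uniqueness is Lemma \ref{diff}\,(1). Mollify $\sigma$, subtract the value at $0$ and add $v/n$. This gives smooth fluxes $\sigma_n\to\sigma$, locally uniformly, with \eqref{sig} and $\sigma_n(-\infty)=-\infty$. By \eqref{grad} and \eqref{one}, the corresponding solutions $u^n$ have uniformly bounded gradients and fluxes. Along a subsequence, $u^n\to u$ locally uniformly, while $u^n_x\to u_x$ and $\sigma_n(u^n_x)\to S$ weakly$^*$ in $L^\infty$. Thus $u_t+f(u)_x=S_x$.

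We identify $S$ by Minty's argument. Testing the difference of the two equations with $(u^n-u)\chi$, where $0\le\chi\in C_c^\infty((0,\infty)\times\R)$, gives
\[
\iint\big(\sigma_n(u^n_x)-S\big)(u_x^n-u_x)\chi\to0 .
\]
By monotonicity of $\sigma_n$, it follows that $\iint(S-\sigma(\psi))(u_x-\psi)\chi\ge0$ for every bounded $\psi$. Taking $\psi=u_x-h\phi$ with bounded $\phi$ and letting $h\downarrow0$ gives $S=\sigma(u_x)$. So $u$ is a global solution, and \eqref{rough} follows from \eqref{D1} and \eqref{D3} for $u^n$.

The right side of \eqref{rough} tends to zero. A general $u_0$ lies between two Lipschitz functions which, outside a compact set, equal $u_0^{\rm R}-\eps$ and $u_0^{\rm R}+\eps$. The corresponding rarefaction waves are within $\eps$ of $u^r$. By comparison, $\limsup e(t)\le\eps$ for every $\eps>0$.
\end{proof}

\begin{remark}
Suppose that \eqref{sig} and \eqref{cvx} hold but $\sigma(-\infty)>-\infty$. The constants in \eqref{D1} and \eqref{D2} are uniform for the fluxes $\sigma(v)+\eps v$, $0<\eps\le1$. So the estimate of Theorem \ref{T2}\,(1) holds almost everywhere for every $L^1_{\rm loc}$ limit of these approximations, even after the gradient has become unbounded.
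\end{remark}

\section{Viscous shock waves}

In this section we prove Theorem \ref{T4}, and we assume \eqref{sig} and \eqref{onto}. For part (2) we follow the scheme of Freist\"uhler--Serre \cite{FS}, which reduces the problem to data between two translates of $U$, as in Osher--Ralston \cite{OR}, and to the $L^1$ stability of constant states. For nonlinear $\sigma$ the latter is given by the next lemma.

\begin{lemma}\label{const}
Let $k$ be a constant. If $u_0-k\in L^1$ and $\int(u_0-k)=0$, then $\|u(t)-k\|_1\to0$.
\end{lemma}

\begin{proof}
Normalize $k=0$ and $f(0)=f'(0)=0$. By $L^1$ contraction we may assume that $u_0$ has compact support. By Lemma \ref{diff}\,(4), $\|u(t)\|_2$ is nonincreasing and $\int_0^\infty\|u_x\|_2^2\dd t<\infty$.

Add a constant to $\Phi$ so that $\Phi(0)$ has compact support. As $\Phi_t=-Q\in L^2((0,T)\times\R)$, we have $\Phi(t)\in H^1$, and so $|\Phi|\le\|u_0\|_1$. With $\mu=\sigma'(0)$,
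\[
|\Phi_t-\mu\Phi_{xx}|=|\sigma(u_x)-\mu u_x-f(u)|\le C_1(u^2+u_x^2).
\]
Multiply $\Phi_t-\mu\Phi_{xx}$ by $\sinh(A\Phi)$, where $\mu A=C_1+1$, and integrate. Since $|\sinh|\le\cosh$,
\[
\ddt\int\frac{\cosh(A\Phi)-1}A+\int u^2\cosh(A\Phi)\le C_1\int u_x^2\cosh(A\Phi)\le C\|u_x\|_2^2 .
\]
Hence $\int_0^\infty\|u\|_2^2\dd t<\infty$, and by monotonicity $T\|u(T)\|_2^2\to0$.

Now use \eqref{kato} with $\tilde u=0$ and the weight $\chi(x/T)$, where $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. For large $T$, the Schwarz inequality gives
\[
\|u(T)\|_1\le2T^{1/2}\|u(T)\|_2+\frac CT\int_0^T\|u\|_2^2\dd t+\frac C{T^{1/2}}\int_0^T\|u_x\|_2\dd t .
\]
All three terms tend to zero, the last because $t\mapsto\|u_x(t)\|_2$ belongs to $L^2(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We may assume $u_-<u_+$ and $s=0$. Theorem \ref{T3}\,(3) with $k=U(0)$ gives $u(t,X(t)+\cdot)\to U$ locally uniformly. Since $U(\pm\infty)=u_\pm$, the convergence is uniform by \eqref{A1}. This proves (1).

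For Lipschitz data with $u_0-U\in L^1$, put
\[
\Lambda(u_0)=\lim_{t\to\infty}\|u(t)-U(\cdot-x_0)\|_1 .
\]
By Lemma \ref{diff}\,(2), the limit exists and $\Lambda(u(t))=\Lambda(u_0)$. Since $\|U(\cdot-x_0)-U(\cdot-\tilde x_0)\|_1=(u_+-u_-)|x_0-\tilde x_0|$, we also have
\[
|\Lambda(u_0)-\Lambda(\tilde u_0)|\le2\|u_0-\tilde u_0\|_1 .
\]

Suppose first that $U(\cdot-R)\le u_0\le U(\cdot+R)$. These inequalities persist in time, so $|X(t)|\le R$. By (1) and dominated convergence, $\|u(t)-U(\cdot-X(t))\|_1\to0$. Conservation of mass forces $X(t)\to x_0$, so $\Lambda(u_0)=0$.

For general data, compare $u(t)$ with $\max\{U(\cdot-R),\min\{u(t),U(\cdot+R)\}\}$, on which $\Lambda$ vanishes. Letting $R\to\infty$, dominated convergence gives
\begin{equation}\label{Lam}
\Lambda(u_0)=\Lambda(u(t))\le2\|(u(t)-u_+)^+\|_1+2\|(u_--u(t))^+\|_1 .
\end{equation}
The function $(u_0-u_+)^+$ is integrable, and $u_+-u_0$ has a positive limit at $-\infty$. So there is a compactly supported Lipschitz function $N$ with $0\le N\le(u_+-u_0)^+$ and $\int N=\int(u_0-u_+)^+$. The data $z_0=u_++(u_0-u_+)^+-N$ satisfy $z_0\ge u_0$ and $\int(z_0-u_+)=0$. By comparison and Lemma \ref{const}, the corresponding solution $z$ satisfies
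\[
\|(u(t)-u_+)^+\|_1\le\|z(t)-u_+\|_1\to0 .
\]
The last term of \eqref{Lam} is treated in the same way. Hence $\Lambda(u_0)=0$. Uniform convergence follows from convergence in $L^1$ and the bound on $u_x$.
\end{proof}

\section{Breakdown of solutions}

It remains to show that the growth condition in Theorem \ref{T1} is necessary.

\begin{proof}[Proof of Theorem \ref{T1}\,{\rm(2)}]
Put $\sigma_*=-\sigma(-\infty)<\infty$. Since $f''>0$, there is $A>0$ with
\begin{equation}\label{gap}
\tfrac12\big(f(A)+f(-A)\big)-f(0)\ge\sigma_*+1 .
\end{equation}
For large $L$, choose a smooth $u_0$ which is odd and nonincreasing on $[-L,L]$, with
\[
u_0(x)=-x\quad(|x|\le A),\qquad u_0(x)=-A-1\quad(A+2\le x\le L),
\]
and which equals $u_0^{\rm R}$ for $|x|\ge L+1$. We can do this with $\|u_0\|_\infty$ and $\|u_0'\|_\infty$ bounded independently of $L$.

Suppose that a solution exists on $[0,A^2]$. By \eqref{grad}, $|\Phi_t|=|Q|\le C_1$ with $C_1$ independent of $L$. For $|k|\le A$ put
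\[
h(t,k)=\max_{|x|\le L}\big(\Phi(t,x)-kx\big).
\]
This function is convex in $k$, and $h(0,k)=k^2/2$. For $t\le A^2$, the value of $\Phi-kx$ at $x=0$ is at least $-C_1A^2$. Its values at $x=\pm L$ are at most $C-L+C_1A^2$, with $C$ independent of $L$. So if $L$ is large, the maximum is attained at an interior point, where $u=k$ and $u_x\le0$. As in \eqref{Ht}, we obtain
\[
-f(k)-\sigma_*\le h_t(t,k)\le-f(k)\qquad\text{for almost every }t .
\]
Convexity in $k$ now gives
\[
-t\big(f(0)+\sigma_*\big)\le h(t,0)\le\tfrac12\big(h(t,A)+h(t,-A)\big)\le\tfrac12A^2-\tfrac t2\big(f(A)+f(-A)\big).
\]
By \eqref{gap} this forces $t\le A^2/2$, which fails at $t=A^2$. Hence there is no solution on $[0,A^2]$.
\end{proof}

\end{document}
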